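\documentclass[12pt]{amsart}
\calclayout
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\O{\Omega}
\def\Levi{\mathscr{L}}
\def\Null{\mathcal{N}}
\def\Cl{\mathcal{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A disc formula for two indices]{A disc formula for the Diederich--Forn{\ae}ss and Steinness indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study smoothly bounded pseudoconvex domains in $\CC^n$ which can be made convex, by a holomorphic change of coordinates, near each point of infinite type. We prove three results. (1) The Diederich--Forn{\ae}ss and Steinness indices of such a domain are given by exact formulas involving only the analytic discs contained in the boundary. (2) The standard worm domains are locally convexifiable. Hence local convexity, unlike convexity, implies neither a Stein neighborhood basis nor global regularity of the Bergman projection. (3) When the complex manifolds in the boundary have uniformly bounded diameter, either index is one if and only if the D'Angelo form is exact on each of them.
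\end{abstract}

\maketitle

\section{\bf Introduction}

Throughout, $\O\subset\CC^n$ $(n\ge2)$ is a bounded pseudoconvex domain with $C^\infty$ boundary, and $\rho$ is a smooth defining function.

\subsection{The two indices}

The {\it Diederich--Forn{\ae}ss index} $DF(\O)$ is the supremum of the $\eta\in(0,1)$ such that, for some $\rho$, the function $-(-\rho)^\eta$ is strictly plurisubharmonic on $\O$. It is always positive (\cite{DF1}). Yum (\cite{Yum1}) introduced an exterior counterpart. The {\it Steinness index} $S(\O)\in[1,\infty]$ is the infimum of the $\eta>1$ such that, for some $\rho$, the function $\rho^\eta$ is strictly plurisubharmonic outside $\overline\O$ near $\partial\O$. He proved that $S(\O)<\infty$ exactly when $\overline\O$ has a {\it strong Stein neighborhood basis}, that is, when $\{\rho<\epsilon\}$ is pseudoconvex for some $\rho$ and all small $\epsilon\ge0$.

Both indices are one for convex domains and for domains of finite type, and neither is one for worm domains (\cite{Liu}, \cite{Yum1}). Liu and Yum characterized the indices by differential inequalities at the weakly pseudoconvex points (\cite{Liu}, \cite{Yum1}, \cite{Yum2}, see also \cite{AY}). Dall'Ara and Mongodi (\cite{DM}) related $DF(\O)$ to the Levi core. These descriptions still require an optimization over all defining functions. Our aim is to read the indices from the complex geometry of $\partial\O$.

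\subsection{Analytic discs in the boundary}

A point $p\in\partial\O$ is {\it convexifiable} if a biholomorphic map defined on a neighborhood $U$ of $p$ takes $U\cap\O$ onto a convex set. We call $p$ a {\it (P)-point} if there is a closed ball $B$ centered at $p$ such that, for every $M>0$, some smooth function $\lambda$ with $0\le\lambda\le1$ has complex Hessian at least $M$ on $\partial\O\cap B$. Points of finite type are (P)-points (\cite{Catlin}, \cite{Sibony}).

\begin{defn}
$\O$ is {\it locally convexifiable} if all its boundary points are convexifiable. It is {\it admissible} if each boundary point is convexifiable or is a (P)-point.
\end{defn}

A {\it boundary disc} is a holomorphic map $f$, possibly constant, from a neighborhood of the closed unit disc $\overline\Delta$ to $\CC^n$ whose image lies in $\partial\O$. If $\O$ is admissible, there is a unique positive function $m$ on $\overline\Delta$ for which
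$$ \hat f:=m\cdot\Big(\frac{\partial\rho}{\partial z_1},\dots,\frac{\partial\rho}{\partial z_n}\Big)\circ f $$
is holomorphic and $|\hat f(0)|=1$ (Lemma \ref{lift}). This {\it conormal lift} does not depend on $\rho$. It is the kind of lift that defines Lempert's stationary discs (\cite{Lempert}). Put
$$ t_\pm(\O):=\sup\Big\{t\ge0:\ \sup_f\int_0^{2\pi}|\hat f(e^{i\theta})|^{\pm t}\,d\theta<\infty\Big\}, $$
where $f$ runs over all boundary discs. With the convention $1/\infty=0$, our main result is the following.

\begin{thm}\label{main}
If $\O\subset\subset\CC^n$ is admissible, then
$$ \frac1{DF(\O)}=1+\frac1{t_-(\O)},\qquad \frac1{S(\O)}=\max\Big\{0,\ 1-\frac1{t_+(\O)}\Big\}. $$
In particular, $\overline\O$ has a strong Stein neighborhood basis if and only if the conormal lifts form a bounded subset of the Hardy space $H^t$ for some $t>1$.
\end{thm}

No assumption is made on the rank of the Levi form or on the regularity of the set of weakly pseudoconvex points. The boundary may contain uncountably many complex manifolds of different dimensions.

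The closest earlier result in spirit is the theorem of Fu and Straube (\cite{FS}, \cite{Straube}): on a locally convexifiable domain, the $\overline\partial$-Neumann operator on $(0,1)$-forms is compact exactly when all boundary discs are constant. Their theorem fails in both directions for general pseudoconvex domains (see \cite{Straube}, \cite{WYZ}). We make no claim about Theorem \ref{main} outside the admissible class.

\subsection{Worm domains}

Let $\O_\beta$ $(\beta>\frac\pi2)$ be the worm domain of Diederich and Forn{\ae}ss (\cite{DF2}). Its construction uses a convex function $\phi$ vanishing on an interval (Definition \ref{worm defn}). It is known that $\O_\beta$ has local plurisubharmonic defining functions (see \cite{KP}). For the usual choices of $\phi$, more is true.

\begin{thm}\label{worm}
If $\phi'(x)/\phi''(x)\to0$ as $x\searrow\beta-\frac\pi2$, then $\O_\beta$ is locally convexifiable.
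\end{thm}

The Bergman projection of a smoothly bounded convex domain preserves $C^\infty(\overline\O)$, by Boas and Straube (\cite{BS1}). That of a worm domain does not, by Christ (\cite{Christ}), who built on work of Barrett (\cite{Barrett}). For large $\beta$, the closure of $\O_\beta$ has no Stein neighborhood basis (\cite{DF2}). So the Boas--Straube theorem, in contrast to the Fu--Straube theorem, does not extend from convex to locally convexifiable domains.

\begin{cor}
There is a smoothly bounded, locally convexifiable domain $\O\subset\CC^2$ such that $\overline\O$ has no Stein neighborhood basis and the Bergman projection does not preserve $C^\infty(\overline\O)$.
\end{cor}

\subsection{Periods of the D'Angelo form}

The boundary of an admissible domain is a disjoint union of maximal connected immersed complex manifolds, possibly points, which we call {\it leaves}. Each leaf carries a closed real $1$-form $\alpha$ (Section \ref{section leaves}). Up to normalization it is the D'Angelo form. Its periods appear in the work of Bedford and Forn{\ae}ss on Stein neighborhoods (\cite{BF}) and of Boas and Straube on global regularity (\cite{BS2}). The diameter of a leaf will be measured by the Euclidean length of curves in that leaf.

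\begin{cor}\label{periods}
Let $\O$ be admissible, and suppose that its leaves have uniformly bounded diameter. Then the following are equivalent:
\begin{itemize}
\item[1.] $\alpha$ is exact on every leaf.
\item[2.] $DF(\O)=1$.
\item[3.] $S(\O)=1$.
\end{itemize}
\end{cor}

When $n=2$, these conditions imply that the Bergman projection and the $\overline\partial$-Neumann operator are bounded on every Sobolev space $W^s$, $s\ge0$, by a theorem of Liu and Straube (\cite{LS}).

The relation between the two indices that Yum found on worm domains also extends. It comes from the fact that an elliptic operator and its adjoint have the same principal eigenvalue.

\begin{cor}\label{identity}
Let $\O$ be admissible, with finitely many leaves of positive dimension. Suppose that each of them is the interior of a compact bordered Riemann surface, and that its inclusion in $\CC^n$ is smooth up to the border. Then $S(\O)<\infty$ if and only if $DF(\O)>\frac12$, and in that case
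$$ \frac1{DF(\O)}+\frac1{S(\O)}=2. $$
\end{cor}

Section \ref{section leaves} describes the leaves, and Section \ref{section formula} proves Theorem \ref{main}. Theorem \ref{worm} is proved in Section \ref{section worm}, and the last two corollaries in Section \ref{section periods}.

\section{\bf Preliminary}

The following notation is used in all sections.
\begin{itemize}
\item[$\bullet$] $\Levi_u$ : the complex Hessian of a function $u$.
\item[$\bullet$] $|L|$ : the Euclidean norm of a $(1,0)$ vector, so that $\Levi_{|z|^2}(L,L)=|L|^2$.
\item[$\bullet$] $\Null$ : the set of $L\in T^{1,0}(\partial\O)$ with $\Levi_\rho(L,L)=0$, called {\it null vectors}.
\item[$\bullet$] $q:=R^2-|z|^2$, where $R>1$ is fixed so that $q\ge1$ on $\overline\O$.
\end{itemize}
Let $N=\sum_j\frac{\partial\rho}{\partial\bar z_j}\frac{\partial}{\partial z_j}$. Extend $L\in\Null$ to a local $(1,0)$ vector field with $L\rho=0$, and set
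$$ \omega_\rho(L):=\frac{\Levi_\rho(L,N)}{N\rho},\qquad \kappa_\rho(L):=|\omega_\rho(L)|^2+\frac{N\Levi_\rho(L,L)}{N\rho}. $$
These expressions make sense for local defining functions too. We use the following known facts.

\begin{thm}[\cite{Liu}, \cite{Yum1}, \cite{Yum2}]\label{LY}
The functions $\omega_\rho$ and $\kappa_\rho$ are the restrictions to $\Null$ of a smooth $(1,0)$-form and a smooth Hermitian form. For smooth real $u$,
\begin{equation}\label{change}
\omega_{e^u\rho}(L)=\omega_\rho(L)+Lu,\qquad \kappa_{e^u\rho}(L)=\kappa_\rho(L)+\Levi_u(L,L).
\end{equation}
Moreover,
\begin{align*}
DF(\O)&=\sup\Big\{\frac t{1+t}:\ t>0,\ \ \kappa_\rho+t|\omega_\rho|^2\le0\text{ on }\Null\text{ for some }\rho\Big\},\\
S(\O)&=\inf\Big\{\frac t{t-1}:\ t>1,\ \ \kappa_\rho-t|\omega_\rho|^2\ge0\text{ on }\Null\text{ for some }\rho\Big\}.
\end{align*}
\end{thm}

From now on $\rho$ is fixed. For $s\in\RR$, a smooth real function $v$ and $L\in\Null$, put
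$$ D_sv(L):=\Levi_v(L,L)+2s\re\big(Lv\cdot\overline{\omega_\rho(L)}\big)+\big(s\kappa_\rho(L)+s^2|\omega_\rho(L)|^2\big)v. $$
This operator is linear in $v$, and by (\ref{change})
\begin{equation}\label{linear}
D_s(e^{su})=s\,e^{su}\big(\kappa_{e^u\rho}+s|\omega_{e^u\rho}|^2\big).
\end{equation}
Thus both inequalities in Theorem \ref{LY} ask for a positive $v$ with $D_sv\le0$. The first corresponds to $s=t$, the second to $s=-t$.

Let $B_k=\{|\zeta|<k\}\subset\CC^n$. A {\it convex chart} at $p\in\partial\O$ is a holomorphic coordinate system $\zeta$ centered at $p$, defined near $\overline B_3$, together with a defining function $r$ which is convex near $\overline B_3$. We identify points with their coordinates. Every convexifiable point has such a chart: write the convex boundary as a graph, take the graph defining function, and rescale. In a convex chart we write
$$ \rho=e^hr. $$

\begin{lem}\label{local}
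In a convex chart, every $L\in\Null$ lies in the kernel of $\Levi_r$, and
$$ \omega_\rho(L)=Lh,\qquad D_sv(L)=e^{-sh}\Levi_{ve^{sh}}(L,L). $$
\end{lem}

\begin{proof}
The form $\Levi_r$ is positive semidefinite on both sides of $\partial\O$. Hence $L$ is in its kernel. After $L$ is extended, the nonnegative function $\Levi_r(L,L)$ has a critical point at the base point of $L$. Thus $\omega_r=\kappa_r=0$, and (\ref{change}) gives $\omega_\rho(L)=Lh$ and $\kappa_\rho(L)=\Levi_h(L,L)$. The formula for $D_s$ follows from the product rule.
\end{proof}

Next we record a form of Edwards' duality theorem (\cite{Edwards}). For a compact set $X\subset\CC^n$ and $x\in X$, let $J_x(X)$ be the set of probability measures $\mu$ on $X$ with $g(x)\le\int g\,d\mu$ for all smooth plurisubharmonic $g$ on $\CC^n$.

\begin{lem}\label{duality}
Let $\Psi$ be bounded and upper semicontinuous on $X$.
\begin{itemize}
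\item[1.] $\sup_{\mu\in J_x(X)}\int\Psi\,d\mu$ is the infimum of $G(x)$ over all smooth plurisuperharmonic functions $G$ on $\CC^n$ with $G\ge\Psi$ on $X$.
\item[2.] If $\mu\in J_x(X)$ is supported in a compact convex set $Z\ni x$, then $g(x)\le\int g\,d\mu$ for every $g$ which is plurisubharmonic near $Z$.
\end{itemize}
\end{lem}

\begin{proof}
Consider $G(x)+\int(\Psi-G)\,d\mu$, where $G$ is smooth and plurisuperharmonic and $\mu$ is any probability measure on $X$. It is affine in each variable and upper semicontinuous in $\mu$, so the minimax theorem (\cite{Fan}) applies. The infimum over $G$ is $\int\Psi\,d\mu$ if $\mu\in J_x(X)$, and $-\infty$ otherwise. The maximum over $\mu$ is the value at $x$ of the majorant $G+\max_X(\Psi-G)$. This proves the first statement.

For the second, decreasing regularization reduces us to continuous $g$. Let $k=\dist(\cdot,Z)-\delta$ with $\delta$ small. For large $C$, take $\max(g,Ck)$ on $\{k\le\delta\}$ and $Ck$ elsewhere. This function is plurisubharmonic on $\CC^n$ and equals $g$ on $Z$. It remains to regularize it.
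\end{proof}

\section{\bf Leaves of the boundary}\label{section leaves}

In this section and the next, $\O$ is admissible. The use of faces of convex sets below follows the idea of Fu and Straube (\cite{FS}) that varieties in a convex boundary are affine.

Fix a convex chart and consider the compact convex set $C=\{r\le0\}\cap\overline B_3$. For $x\in\partial\O\cap B_3$, let $F_x$ be the face of $C$ that contains $x$ in its relative interior. Let $V_x$ be the real span of $F_x-x$. Define
$$ E_x:=x+(V_x\cap iV_x),\qquad Z_x:=E_x\cap F_x,\qquad P_x:=E_x\cap\operatorname{relint}F_x. $$
We call $P_x$ the {\it plaque} of $x$. It is an open convex subset of the complex affine space $E_x$. For $y\in Z_x$ it contains the segment $[x,y)$, and $P_y=P_x$ for $y\in P_x$.

\begin{lem}\label{faces}
Let $x\in\partial\O\cap B_3$.
\begin{itemize}
\item[1.] $Z_x\subset\partial\O$ and $P_x\subset B_3$.
\item[2.] If $y\in(Z_x\setminus P_x)\cap B_3$, then $\dim E_y<\dim E_x$.
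\item[3.] Let $\mu$ be a probability measure on $C$ with $\int g\,d\mu=g(x)$ for all holomorphic polynomials $g$. Then $\mu$ is supported in $Z_x$.
\end{itemize}
\end{lem}

\begin{proof}
The convex function $r|_{F_x}$ attains its maximum $0$ at the relative interior point $x$, so it vanishes on $F_x$. Every point of $P_x$ other than $x$ lies strictly between $x$ and a point of $\overline B_3$. This proves 1.

In 2 we have $F_y\subset F_x$, hence $E_y-y\subset E_x-x$, and $x-y\in E_x-x$. If $x-y$ belonged to $V_y$, the segment from $x$ to $y$ would continue beyond $y$ in $F_x$. Then $y$ would be in the relative interior of $F_x$, which is false. So the inclusion is strict.

In 3, the point $x$ is the barycenter of $\mu$. It therefore lies in the relative interior of the convex hull of the support, and so the support lies in the face $F_x$. Let $\ell$ be a complex linear form with $\re\ell=0$ on $V_x$. Then $\ell(\zeta-x)$ is purely imaginary on the support, and its square has integral zero. Hence it vanishes on the support. The common kernel of these forms is $V_x\cap iV_x$.
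\end{proof}

Let $f$ be a germ of a holomorphic curve in $\partial\O$ with $f(0)=x$. Apply Lemma \ref{faces} to the images of normalized arc length on small circles. It shows that $f$ takes values in $Z_x$, and hence in $P_x$ near $0$. The same argument applies to the small linear discs through $x$ in a plaque of any other convex chart. So the germ of $P_x$ at $x$ does not depend on the chart.

By the sub-mean value inequality, no nonconstant holomorphic curve in $\partial\O$ passes through a (P)-point. We give such a point $x$ the plaque $\{x\}$. This agrees with the previous definition if $x$ is also convexifiable.

The open subsets of plaques therefore form a basis of a topology on $\partial\O$. Its connected components are the {\it leaves}. They are complex manifolds, injectively immersed in $\CC^n$, and every boundary disc is a holomorphic map into one leaf. Let $d(x)\in\{0,\dots,n-1\}$ be the dimension of the leaf through $x$.

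The $(1,0)$ vectors tangent to a leaf are null. By Lemma \ref{local}, the restriction of $dh$ to a leaf does not depend on the convex chart. We denote the resulting closed real $1$-form by $\alpha$. Its Euclidean norm is bounded independently of the leaf, since $\alpha(L)=\omega_\rho(L)$. For a boundary disc $f$, let $H_f$ be the primitive of $f^*\alpha$ with $H_f(0)=0$. For constant $f$ this means $H_f=0$.

\begin{lem}\label{lift}
Every boundary disc has a unique conormal lift. There is a constant $C$, independent of $f$, such that
$$ C^{-1}e^{-H_f}\le|\hat f|\le Ce^{-H_f}. $$
\end{lem}

\begin{proof}
Uniqueness holds because a positive holomorphic function is constant. For existence we may assume that $f$ is nonconstant, so that its image is covered by convex charts. Locally $H_f-h\circ f$ is constant. Hence $e^{-H_f}(\partial\rho\circ f)$ is locally a constant multiple of $\partial r\circ f$. The latter is holomorphic, because $f'$ lies in the kernel of $\Levi_r$. Thus $\hat f=e^{-H_f}(\partial\rho\circ f)/|\partial\rho(f(0))|$.
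\end{proof}

For $s\in\RR$ define
$$ I(s):=\sup_f\frac1{2\pi}\int_0^{2\pi}e^{sH_f(e^{i\theta})}\,d\theta\ \in[1,\infty]. $$
By H\"older's inequality the set $\{I<\infty\}$ is an interval containing $0$. By Lemma \ref{lift}, its endpoints are $-t_+(\O)$ and $t_-(\O)$.

We need the theorem of Poletsky (\cite{Poletsky}), as extended to manifolds by Rosay (\cite{Rosay}): {\it if $g$ is upper semicontinuous on a connected complex manifold $Y$, then the infimum of $\frac1{2\pi}\int_0^{2\pi}g(f(e^{i\theta}))\,d\theta$, over maps $f$ to $Y$ holomorphic near $\overline\Delta$ with $f(0)=y$, is a plurisubharmonic function of $y$ or is identically $-\infty$.}

\begin{lem}\label{envelope}
Suppose that $I(\sigma)<\infty$. For $x\in\partial\O$ put
$$ w(x):=\sup_{f(0)=x}\frac1{2\pi}\int_0^{2\pi}e^{\sigma H_f(e^{i\theta})}\,d\theta. $$
Then $1\le w\le I(\sigma)$, and $we^{\sigma h}$ is plurisuperharmonic on every plaque of every convex chart.
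\end{lem}

\begin{proof}
The lower bound comes from constant discs. Let $\pi:Y\to M$ be the universal cover of a leaf $M$, and let $H$ be a primitive of $\pi^*\alpha$. The boundary discs centered at $\pi(y)$ are exactly the projections of the discs in $Y$ centered at $y$. So the Poletsky--Rosay envelope of $-e^{\sigma H}$ is $-(w\circ\pi)e^{\sigma H}$, which is finite and hence plurisubharmonic. Locally $H-h\circ\pi$ is constant.
\end{proof}

\section{\bf The disc formula}\label{section formula}

The substance of Theorem \ref{main} is the following statement.

\begin{thm}\label{barrier}
Suppose that $I(\sigma)<\infty$, and let $0<\vartheta_0<1$. Then there is a smooth positive function $v$ near $\partial\O$ with $D_{\vartheta_0\sigma}v(L)<0$ for all nonzero $L\in\Null$.
\end{thm}

The function $w$ of Lemma \ref{envelope} satisfies the right kind of inequality along each leaf, but we know nothing about its continuity from one leaf to another. We will not try to smooth it. It serves only as a comparison function, to prove an a priori bound for smooth solutions. The method of continuity then produces $v$.

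Let $\Cl_s$ be the set of smooth functions $v$ near $\partial\O$ such that
\begin{equation}\label{class}
v>1\ \text{ on }\partial\O,\qquad D_sv(L)<-|L|^2\ \text{ for all nonzero }L\in\Null.
\end{equation}
In this section $s=\vartheta\sigma$ with $0\le\vartheta\le\vartheta_0$. Constants may depend on $\O,\rho,\sigma,\vartheta_0$, but not on $\vartheta$. When $\Cl_s\ne\emptyset$, put
$$ U_s:=\inf\{v|_{\partial\O}:v\in\Cl_s\}. $$
This function is bounded and upper semicontinuous.

\begin{lem}\label{gluing}
Suppose that $\Cl_s\neq\emptyset$.
\begin{itemize}
\item[1.] If $g$ is continuous and $U_s<g$ on a compact subset of $\partial\O$, then some $v\in\Cl_s$ satisfies $v<g$ on that subset.
\item[2.] Let $B$ be a closed ball in some coordinate system. Suppose that $v_0$ is smooth near $\partial\O\cap B$, satisfies (\ref{class}) over $\partial\O\cap B$, and satisfies $v_0>U_s$ on $\partial\O\cap\partial B$. Then $U_s\le v_0$ on $\partial\O\cap B$.
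\end{itemize}
\end{lem}

\begin{proof}
Let $\chi$ be smooth and concave, with $\chi(t)=\min(1,t)$ for $|t-1|\ge\epsilon$. For $a,b>0$ set $m(a,b)=a\chi(b/a)$. This function is concave, homogeneous of degree one and nondecreasing in each variable. It satisfies $(1-\epsilon)\min\le m\le\min$, and its partial derivatives satisfy $m_a+m_b\ge m(1,1)\ge1-\epsilon$. Concavity and Euler's identity give
$$ D_s\,m(v_1,v_2)\le m_aD_sv_1+m_bD_sv_2. $$
The set of unit null vectors is compact. So if $v_1$ and $v_2$ satisfy (\ref{class}) over a compact set, then so does $m(v_1,v_2)$ for small $\epsilon$. In particular, any finitely many members of $\Cl_s$ have a common minorant in $\Cl_s$, and 1 follows by compactness.

For 2, choose $v\in\Cl_s$ with $v<v_0$ on $\partial\O\cap\partial B$. For small $\epsilon$ we have $m(v,v_0)=v$ near that set. The function equal to $m(v,v_0)$ in $B$ and to $v$ outside $B$ then belongs to $\Cl_s$.
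\end{proof}

Cover $\partial\O$ by finitely many open sets of two kinds. Those of the first kind are the balls $B_1$ of convex charts. Those of the second kind are the interiors of the balls $\frac12B$, where $B$ is as in the definition of a (P)-point and $\frac12B$ is concentric with half the radius.

\begin{lem}\label{P points}
If $\Cl_s\ne\emptyset$, then $U_s\le4$ on each set of the second kind.
\end{lem}

\begin{proof}
Let $\chi\ge0$ be smooth, with $\chi=0$ on $\frac12B$ and $\chi\ge\sup U_s$ on $\partial B$. Put $v_0=\chi+5-e^\lambda$, where $0\le\lambda\le1$ and the complex Hessian of $\lambda$ is at least $M$ on $\partial\O\cap B$. There we have $v_0>\chi+2$ and
$$ D_sv_0(L)\le-e^\lambda\big(M|L|^2+|L\lambda|^2-C|L\lambda||L|\big)+C_\chi|L|^2, $$
where $C$ and $C_\chi$ do not depend on $\lambda$. For large $M$, Lemma \ref{gluing} applies to $v_0$.
\end{proof}

In a convex chart of the cover, write $X=\partial\O\cap\overline B_2$ and $\Gamma=\partial\O\cap\partial B_2$.

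\begin{lem}\label{subsolution}
There is a constant $A$ such that, if $\Cl_s\ne\emptyset$, then for $x\in\partial\O\cap B_1$,
$$ U_s(x)\le A+\sup_{\mu\in J_x(X)}\int_\Gamma U_s\,e^{s(h-h(x))}\,d\mu. $$
\end{lem}

\begin{proof}
Let $\Psi=U_se^{sh}$ on $\Gamma$ and $\Psi=0$ on $X\setminus\Gamma$. This function is upper semicontinuous. Let $G$ be smooth and plurisuperharmonic with $G\ge\Psi$ on $X$, and fix $A_0>\max_Xe^{|\sigma h|}$. Put
$$ v_0=e^{-sh}(G+A_0q). $$
Then $v_0>1$ on $X$ and $v_0>U_s$ on $\Gamma$. By Lemma \ref{local}, $D_sv_0(L)\le-A_0e^{-sh}|L|^2<-|L|^2$ for nonzero null vectors over $X$. Lemma \ref{gluing} gives
$$ U_s(x)\le e^{-sh(x)}G(x)+A_0^2R^2. $$
Take the infimum over $G$ and use Lemma \ref{duality}.
\end{proof}

A measure in $J_x(X)$ may charge the edge of the plaque $P_x$, where $w$ is unrelated to its values on $P_x$. But the edge consists of points on leaves of smaller dimension. We exploit this by putting a weight on the dimension. Let $K=\max\{I(\sigma),R^2\}$ and define, on $\partial\O$,
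$$ W_s:=K^{d}\,w^\vartheta q^{1-\vartheta}. $$
Then $K^d\le W_s\le K^{d+1}$. In particular $1\le W_s\le K^n$.

\begin{lem}\label{supersolution}
There is a constant $c\in(0,1)$ with the following property. Let $x\in\partial\O\cap B_1$ and $\mu\in J_x(X)$, and let $U$ be a Borel function on $\partial\O$ with $0\le U\le W_s$. Then
$$ \int_\Gamma U\,e^{s(h-h(x))}\,d\mu\le(1-c)\,W_s(x). $$
\end{lem}

\begin{proof}
By Lemma \ref{faces}, $\mu$ is supported in $Z_x$. Define $\widetilde w=w$ on $P_x$ and $\widetilde w=1$ on $Z_x\setminus P_x$. At a point $y\in\Gamma\cap(Z_x\setminus P_x)$ we have $d(y)<d(x)$, so $W_s(y)\le K^{d(x)}$. Consequently
\begin{equation}\label{step0}
U\le K^{d(x)}\,\widetilde w^{\vartheta}q^{1-\vartheta}\quad\text{on }\Gamma\cap Z_x.
\end{equation}

For $0<\delta<1$ let $g_\delta(y)=(we^{\sigma h})\big(x+(1-\delta)(y-x)\big)$. By Lemma \ref{envelope}, $g_\delta$ is plurisuperharmonic on a neighborhood of $Z_x$ in $E_x$. Compose it with a complex affine projection onto $E_x$ and apply Lemma \ref{duality}. This gives $\int g_\delta\,d\mu\le w(x)e^{\sigma h(x)}$. The function $w$ is lower semicontinuous on $P_x$ and $w\ge1$, so $\liminf_{\delta\to0}g_\delta\ge\widetilde we^{\sigma h}$ on $Z_x$. By Fatou's lemma,
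\begin{equation}\label{step1}
\int\widetilde w\,e^{\sigma(h-h(x))}\,d\mu\le w(x).
\end{equation}

The original coordinates $z$ are holomorphic near $Z_x$, so Lemma \ref{duality} also gives
$$ \int q\,d\mu=q(x)-\int|z-z(x)|^2\,d\mu. $$
There is $c_0\in(0,1)$, depending only on the cover, with $|z-z(x)|^2\ge c_0$ on $\Gamma$. Since $q\ge1$,
\begin{equation}\label{step2}
\int_\Gamma q\,d\mu\le q(x)-c_0\,\mu(\Gamma)-\mu(X\setminus\Gamma)\le\Big(1-\frac{c_0}{R^2}\Big)q(x).
\end{equation}
Combine (\ref{step0}), (\ref{step1}) and (\ref{step2}) by H\"older's inequality. The lemma follows with $1-c=(1-c_0/R^2)^{1-\vartheta_0}$.
\end{proof}

\begin{lem}\label{a priori}
There is a constant $A_1$ such that, if $\Cl_s\ne\emptyset$, then some $v\in\Cl_s$ satisfies $v<A_1$ on $\partial\O$.
\end{lem}

\begin{proof}
The number $\Lambda=\sup_{\partial\O}U_s/W_s$ is positive and finite. On sets of the second kind, $U_s/W_s\le4$ by Lemma \ref{P points}. On sets of the first kind, apply Lemma \ref{subsolution}, and then Lemma \ref{supersolution} with $U=U_s/\Lambda$. We get $U_s\le A+(1-c)\Lambda W_s$ there. Hence
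$$ \Lambda\le\max\{4,\ A+(1-c)\Lambda\}, $$
so $\Lambda\le\max\{4,A/c\}$. Thus $U_s\le K^n\max\{4,A/c\}$, and Lemma \ref{gluing} completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{barrier}}]
We have $2q\in\Cl_0$. It suffices to find $\delta_0>0$, independent of $\vartheta$, such that $\Cl_s\ne\emptyset$ implies $\Cl_{s'}\ne\emptyset$ for $|s'-s|\le\delta_0$.

Take $v\in\Cl_s$ with $v<A_1$ on $\partial\O$, and let $v_1=v-\epsilon v^2$. A computation gives
$$ D_sv_1(L)=(1-2\epsilon v)D_sv(L)-2\epsilon|Lv|^2+\epsilon v^2\big(s\kappa_\rho(L)+s^2|\omega_\rho(L)|^2\big). $$
So we may fix $\epsilon>0$, independent of $\vartheta$ and $v$, for which $v_1>\frac12$ on $\partial\O$ and
$$ D_sv_1(L)\le-\tfrac34|L|^2-2\epsilon|Lv|^2. $$
For $|s'-s|\le1$ we also have
$$ |D_{s'}v_1(L)-D_sv_1(L)|\le C|s'-s|\,\big(|Lv|^2+|L|^2\big), $$
with $C$ independent of $\vartheta$ and $v$. If in addition $C|s'-s|\le\min\{\frac18,2\epsilon\}$, then $2v_1\in\Cl_{s'}$.
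\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Let $T$ be the set of $s\ne0$ for which some smooth positive $v$ satisfies $D_sv\le0$ on $\Null$. By Theorem \ref{LY} and (\ref{linear}),
$$ DF(\O)=\sup\Big\{\frac t{1+t}:t>0,\ t\in T\Big\},\qquad S(\O)=\inf\Big\{\frac t{t-1}:t>1,\ -t\in T\Big\}. $$

Let $s\in T$, with corresponding function $v$. For a nonconstant boundary disc $f$, the function $(v\circ f)e^{sH_f}$ is superharmonic by Lemma \ref{local}. Therefore $I(s)\le\max_{\partial\O}v/\min_{\partial\O}v$, and $-t_+(\O)\le s\le t_-(\O)$.

Conversely, every nonzero $s\in(-t_+(\O),t_-(\O))$ has the form $\vartheta_0\sigma$ with $0<\vartheta_0<1$ and $I(\sigma)<\infty$. So $s\in T$ by Theorem \ref{barrier}. The two formulas follow. The statement on strong Stein neighborhood bases follows from their equivalence with $S(\O)<\infty$ (\cite{Yum1}).
\end{proof}

\section{\bf Local convexity of worm domains}\label{section worm}

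\begin{defn}\label{worm defn}
Let $\beta>\frac\pi2$ and $b=\beta-\frac\pi2$. Let $\phi\ge0$ be a smooth, even, convex function on $\RR$ whose zero set is $[-b,b]$. The {\it worm domain} $\O_\beta\subset\CC^2$ is given by
$$ \rho(z_1,z_2):=\big|z_1-e^{i\log|z_2|^2}\big|^2-1+\phi(\log|z_2|^2)<0. $$
\end{defn}

The hypothesis of Theorem \ref{worm} holds whenever $\phi''$ is nondecreasing just to the right of $b$, since then $\phi'(x)\le(x-b)\phi''(x)$. This includes the case where $\phi$ is a multiple of $e^{-1/(x-b)}$ there.

\begin{proof}[{\bf Proof of Theorem \ref{worm}}]
The boundary is strongly pseudoconvex off the annulus $\{z_1=0,\ |\log|z_2|^2|\le b\}$ (\cite{DF2}, \cite{KP}), and strongly pseudoconvex points are convexifiable. By rotation in $z_2$, it remains to treat the points $(0,e^{x_0/2})$ with $|x_0|\le b$.

Near such a point introduce coordinates $(\xi,W)$, with $W=x+iy$, by
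$$ z_1=\frac{e^{iW}\xi}{1-a(W)\xi},\qquad z_2=e^{W/2},\qquad a(W):=-\frac i2(W-x_0)+\frac18(W-x_0)^2. $$
Let $E=e^y|1-a\xi|^2$, which equals $1$ at the given point. Since $\rho=|z_1|^2-2\re(z_1e^{-ix})+\phi(x)$, we obtain
\begin{equation}\label{convex}
E\rho=-2\re\xi+g(W)|\xi|^2+E\,\phi(x),
\end{equation}
where
$$ g(W)=e^{-y}+2\re a(W)=1+\tfrac14|W-x_0|^2+O(|W-x_0|^3). $$
Replace $W$ by the coordinate $\tau$ given by $W-x_0=\pm(\tau-\tau^2)$. We take the sign $-$ if $x_0=-b$ and the sign $+$ otherwise. We claim that (\ref{convex}) is a convex function of $(\xi,\tau)$ near the origin. Below, differentials and real Hessians are evaluated on a vector $(\dot\xi,\dot\tau)$.

We have $g=1+\frac14|\tau|^2+O(|\tau|^3)$. Near the origin, therefore, $\Hess g\ge\frac14|\dot\tau|^2$ and $|dg|\le C|\tau||\dot\tau|$. Hence, on a small ball,
\begin{equation}\label{first}
\Hess(g|\xi|^2)=2g|\dot\xi|^2+4\,dg\,\re(\bar\xi\dot\xi)+|\xi|^2\Hess g\ \ge\ |\dot\xi|^2.
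\end{equation}
If $|x_0|<b$, the last term of (\ref{convex}) vanishes near the origin and the claim is proved.

Let $|x_0|=b$, and put $u=|x|=b+\re(\tau-\tau^2)$. Then $\phi(x)=\phi(u)$, and for small $\tau$,
$$ \Hess u=2|\dot\tau|^2-4(\re\dot\tau)^2\ge|\dot\tau|^2-8(du)^2. $$
Write $\phi,\phi',\phi''$ for the values at $u$, which are nonnegative. We may assume $\frac12\le E\le2$, and we have $2|du\,dE|\le\frac14(|\dot\tau|^2+|\dot\xi|^2)+C(du)^2$. Thus
\begin{align*}
\Hess(E\phi)&=E\phi''(du)^2+E\phi'\Hess u+2\phi'\,du\,dE+\phi\Hess E\\
&\ge\big(\tfrac12\phi''-C\phi'\big)(du)^2+\big(\tfrac14\phi'-C\phi\big)|\dot\tau|^2-(\phi'+C\phi)|\dot\xi|^2.
\end{align*}
For $u\le b$ all terms vanish. For $u>b$ close to $b$, the first coefficient is nonnegative by hypothesis. So is the second, because convexity gives $\phi\le(u-b)\phi'$. The third term is absorbed by (\ref{first}). This proves the claim. So $\O_\beta$ meets a small ball in the coordinates $(\xi,\tau)$ in a convex set.
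\end{proof}

\section{\bf Indices and periods}\label{section periods}

\begin{proof}[{\bf Proof of Corollary \ref{periods}}]
Suppose that $\alpha$ is exact on every leaf. Its norm is bounded and the leaves have bounded diameter, so the functions $H_f$ are uniformly bounded. Then $t_\pm(\O)=\infty$, and both indices are one by Theorem \ref{main}.

Conversely, suppose that $\alpha$ has a period $p\ne0$ on a loop in some leaf. After a homotopy the loop is real analytic, so it extends to a holomorphic map from an annulus into the leaf. Composing with the universal covering of the annulus gives a holomorphic map $f:\Delta\to\partial\O$. Let $\gamma$ generate the covering group, and put $\lambda_k=\gamma^k(0)$. For a suitable choice of $\gamma$ and some $\ell>0$,
$$ H_f(\lambda_k)=kp,\qquad 1-|\lambda_k|\ge e^{-\ell|k|}\qquad(k\in\mathbb Z). $$

Suppose that $I(s)<\infty$. Since $\partial_\lambda\partial_{\bar\lambda}H_f=\kappa_\rho(f')$, the function $sH_f+C|f|^2$ is subharmonic for large $C$. Apply the Poisson inequality to its exponential on the discs $\{|\lambda|\le r\}$ and let $r\to1$. This gives $e^{sH_f(\lambda)}\le C'/(1-|\lambda|)$. Taking $\lambda=\lambda_k$ and $k\to\pm\infty$, we find $|s||p|\le\ell$. So both $t_+(\O)$ and $t_-(\O)$ are finite, and neither index is one.
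\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{identity}}]
By Theorem \ref{main} it suffices to show that $t_+(\O)=t_-(\O)$. This is clear if all leaves are points.

Let $M$ be a leaf of dimension one. The form $\alpha$ is smooth up to the border, since its $(1,0)$ part is the pullback of $\omega_\rho$. Fix a smooth conformal metric on $\overline M$, with Laplacian $\Delta_M$. For a local primitive $H$ of $\alpha$, set
$$ A_sv:=e^{-sH}\Delta_M(e^{sH}v). $$
This is a globally defined elliptic operator with smooth real coefficients, and its formal adjoint is $A_{-s}$. Let $\nu_M(s)$ be the principal Dirichlet eigenvalue of $-A_s$. We use the following standard facts (see \cite{BNV}).
\begin{itemize}
\item[$\bullet$] There is an eigenfunction for $\nu_M(s)$ which is positive in $M$, and the adjoint has the same principal eigenvalue.
\item[$\bullet$] $\nu_M(s)=\sup_{v>0}\inf_M(-A_sv/v)$.
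\item[$\bullet$] If $\nu_M(s)>0$, then $A_sv=0$ has a solution which equals $1$ on the border and is positive on $\overline M$.
\end{itemize}
By the first fact $\nu_M$ is even. With $\psi=\log v+sH$ we have $A_sv/v=\Delta_M\psi+|\nabla\psi|^2$, which is convex in $(\log v,s)$. So $\nu_M$ is concave by the second fact. Let $\nu=\min_M\nu_M$. Then $\nu$ is even and concave, and $\nu(0)>0$.

If $\nu(s)>0$, the third fact gives on each $M$ a function $v$, bounded above and away from zero, such that $ve^{sH}$ is harmonic. The mean value property along discs gives $I(s)<\infty$.

Conversely, suppose that $I(s)<\infty$, and let $w\ge1$ be the function of Lemma \ref{envelope} with $\sigma=s$. Assume that $\nu_M(s)<0$ for some $M$, and let $g$ be a positive eigenfunction, so that $A_sg>0$ in $M$. The quotient $g/w$ is upper semicontinuous and tends to $0$ at the border. It therefore attains a maximum $c>0$ in $M$. Then $(g-cw)e^{sH}$ has a local maximum, although it is the sum of a strictly subharmonic function and a subharmonic one. This is impossible, so $\nu(s)\ge0$.

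Thus $\{\nu>0\}\subset\{I<\infty\}\subset\{\nu\ge0\}$. By concavity, the first and last of these intervals have the same endpoints. They are symmetric about $0$, and so $t_+(\O)=t_-(\O)$.
\end{proof}

\begin{rmk}
For the worm domains of Theorem \ref{worm}, the only leaf of positive dimension is the annulus $\{z_1=0,\ |x|<b\}$, where $W=x+iy=\log z_2^2$. By (\ref{convex}), $\alpha=-dy$ there. In the flat metric $|dW|^2$, the principal eigenfunction of $-A_s$ is $\cos\frac{\pi x}{2b}$, and $\nu(s)=(\frac\pi{2b})^2-s^2$. Hence $t_\pm(\O_\beta)=\frac\pi{2\beta-\pi}$. Theorem \ref{main} now gives $DF(\O_\beta)=\frac\pi{2\beta}$, and $S(\O_\beta)=\frac\pi{2(\pi-\beta)}$ for $\beta<\pi$ and $S(\O_\beta)=\infty$ otherwise. These agree with the values found by Liu (\cite{Liu}) and Yum (\cite{Yum1}).
\end{rmk}

\end{document}
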